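\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Serrin domains on the sphere]{A short construction of Serrin domains on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fall, Minlend and Weth proved that the overdetermined problem
\[
-\Delta_{S^N}u=1\ \text{ in } D,\qquad u=0,\ \ \partial_\eta u=\mathrm{const}\ \text{ on }\partial D
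\]
is solvable on families of domains $D\subset S^N$, $N\ge2$, which bifurcate from bands around the equator. We give a short proof of their theorem. The domain and the solution are both written explicitly in terms of one unknown function, so that the linearization is a Robin problem. All the required spectral information then follows from one Wronskian identity.
\end{abstract}

\maketitle

\section{Introduction and main result}

Let $S^N\subset\R^{N+1}$ be the round unit sphere, $N\ge 2$. We look for domains $D\subset S^N$ of class $C^2$, with outer unit normal $\eta$, on which the problem
\begin{equation}\label{eq:serrin}
-\Delta_{S^N}u=1\quad\text{in }D,\qquad u=0,\quad \partial_\eta u=\mathrm{const}\quad\text{on }\partial D
\end{equation}
has a solution. These are called \emph{Serrin domains}. In Euclidean space the only bounded domains with the analogous property are balls, by the theorem of Serrin \cite{Se}; see also Weinberger \cite{We}. The same rigidity holds inside a hemisphere \cite{KP}. On the whole sphere it fails, since \eqref{eq:serrin} is solvable on
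\[
D_\phi:=\bigl\{((\cos\theta)\sigma,\sin\theta)\,:\,\sigma\in S^{N-1},\ |\theta|<\phi(\sigma)\bigr\}
\]
whenever $\phi$ is a constant in $(0,\frac\pi2)$. Fall, Minlend and Weth \cite{FMW} discovered that certain nonconstant functions $\phi:S^{N-1}\to(0,\frac\pi2)$ give Serrin domains as well. Our purpose is to prove their theorem in a simpler way.

A function on $S^{N-1}$ is \emph{axially symmetric} if it is invariant under all $A\in O(N)$ with $Ae_1=e_1$. For $k\ge0$, let $Y_k$ be a real axially symmetric spherical harmonic of degree $k$ with $L^2$-norm one; it is unique up to sign. The result reads as follows.

\begin{Theorem}[{\cite[Theorem 1.1]{FMW}}]\label{thm:main}
Let $N\ge2$ and $\alpha\in(0,1)$. There are numbers $\frac\pi2>\lambda_2>\lambda_3>\cdots$ tending to $0$ and, for each $j\ge2$, a number $\eps_j>0$ and a smooth curve
\[
(-\eps_j,\eps_j)\to(0,\tfrac\pi2)\times C^{2,\alpha}(S^{N-1}),\qquad s\mapsto(\lambda_j(s),w^j_s),
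\]
with $\lambda_j(0)=\lambda_j$ and $w^j_0=0$, such that the following holds for $|s|<\eps_j$.
\begin{itemize}
\item[(i)] The function $w^j_s$ is axially symmetric, and $\int_{S^{N-1}}w^j_s\,Y_j\,d\sigma=0$.
\item[(ii)] Put $\varphi^j_s:=s(Y_j+w^j_s)$ and $\phi^j_s:=\lambda_j(s)+\varphi^j_s$. Then $0<\phi^j_s<\frac\pi2$, and problem \eqref{eq:serrin} with $D=D_{\phi^j_s}$ has a solution $u\in C^{2,\alpha}(\ov{D})$.
\end{itemize}
\end{Theorem}

For small $s\ne0$ these domains are not bounded by geodesic spheres, see Remark~\ref{rem:nonround}.

The proof in \cite{FMW}, the only one known to us, follows a scheme also used in \cite{Si,FMW17} and, more recently, in \cite{BS}. One solves the Dirichlet problem on each $D_\phi$ and differentiates the Neumann data with respect to $\phi$. The result is a nonlocal operator of Dirichlet-to-Neumann type. In \cite{FMW}, its eigenvalues are expressed through a Heun equation and then a Riccati equation, and their growth is estimated from both sides by comparison arguments. These estimates give invertibility in Sobolev spaces, and a $W^{2,p}$ bootstrap leads back to H\"older spaces.

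Two observations make all these steps unnecessary. First, let $P=P(\theta)$ be an even solution of $\Delta_{S^N}P=1$. We look for a single function $f$ such that
\[
u=P(f)-P(\theta)\qquad\text{and}\qquad |\theta|=f\ \text{ on the boundary}.
\]
The Dirichlet condition then holds automatically, and the equation says that $P(f)$ is harmonic. The linearization at a constant $f$ can be read off. It is a Robin problem for the Laplacian, hence Fredholm of index zero. Second, $P'$ solves the same ODE as the profile of a harmonic function with angular part $Y_1$. Its Wronskian with the profile belonging to $Y_j$ is therefore monotone. This gives the bifurcation values, their ordering and limit, their simplicity, and the transversality condition all at once.

These observations have precedents. Representing a boundary variation as the trace of an interior unknown is the idea behind Alinhac's ``good unknown'' \cite{Al}, which is applied to the linearized water wave problem in \cite{EEW} and \cite[Section 4.2]{WW}. Our ansatz is a nonlinear form of it. Fall, Minlend and Weth themselves eliminate the boundary unknown, by a different substitution, in their later work on the Schiffer problem \cite{FMW23}. A Robin problem, and the derivative of the symmetric solution as a test function for it, appear in the work of Ruiz, Sicbaldi and Wu \cite[Section 2]{RSW}. The coordinates, the flattening map and the separation of variables below are those of \cite{FMW}, but we use no result of that paper. The last step is the argument of Crandall and Rabinowitz \cite{CR}, carried out directly.

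In Section~\ref{sec:transf} we set up and linearize the equation for $f$. Section~\ref{sec:spec} contains the Wronskian identity, and Section~\ref{sec:map} the invertibility statement that follows from it. The implicit function theorem finishes the proof in Section~\ref{sec:proof}. The two textbook results that we quote are stated in the appendix.

\section{The transformed problem and its linearization}\label{sec:transf}

We identify $(\sigma,\theta)\in S^{N-1}\times(-\frac\pi2,\frac\pi2)$ with $((\cos\theta)\sigma,\sin\theta)\in S^N$. The metric is then $\cos^2\theta\,g_{S^{N-1}}+d\theta^2$, and
\begin{equation}\label{eq:laplace}
\Delta_{S^N}=\frac1{m}\,\partial_\theta\bigl(m\,\partial_\theta\bigr)+\frac1{\cos^2\theta}\,\Delta_{S^{N-1}},\qquad m(\theta):=\cos^{N-1}\theta .
\end{equation}
Define
\[
p(\theta):=\frac1{m(\theta)}\int_0^\theta m(\tau)\,d\tau,\qquad P(\theta):=\int_0^\theta p(\tau)\,d\tau .
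\]
Then $p>0$ on $(0,\frac\pi2)$, the function $P$ is even, and $\Delta_{S^N}P=1$ since $(mp)'=m$.

Let $\Omega:=S^{N-1}\times(-1,1)$. We call a function on $\ov\Omega$ \emph{symmetric} if it is axially symmetric in $\sigma$ and even in the second variable $t$. We work in the Banach spaces
\begin{align*}
\cX&:=\{f\in C^{2,\alpha}(\ov\Omega)\,:\,f\text{ symmetric}\},\\
\cY&:=\{(\xi,\zeta)\in C^{0,\alpha}(\ov\Omega)\times C^{1,\alpha}(S^{N-1})\,:\,\xi\text{ symmetric},\ \zeta\text{ axially symmetric}\},
\end{align*}
and in the open set $\cU:=\{f\in\cX:0<f<\frac\pi2\text{ on }\ov\Omega\}$. Given $f\in\cU$, we always write
\[
\phi:=f(\cdot,1)=f(\cdot,-1).
\]
The map $\Psi_\phi(\sigma,t):=(\sigma,t\phi(\sigma))$ is a $C^{2,\alpha}$-diffeomorphism from $\ov\Omega$ onto $\ov{D_\phi}$. Let
\[
\Delta_\phi v:=\bigl[\Delta_{S^N}(v\circ\Psi_\phi^{-1})\bigr]\circ\Psi_\phi
\]
be the pulled back Laplacian. For a constant $\phi\equiv\lambda$ it is given by
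\begin{equation}\label{eq:laplace-lambda}
\Delta_\lambda=\frac1{\lambda^2m(\lambda t)}\,\partial_t\bigl(m(\lambda t)\,\partial_t\bigr)+\frac1{\cos^2(\lambda t)}\,\Delta_{S^{N-1}}.
\end{equation}
Our candidate for the solution is
\[
u_f\in C^{2,\alpha}(\ov{D_\phi}),\qquad u_f(\sigma,\theta):=P\Bigl(f\Bigl(\sigma,\frac{\theta}{\phi(\sigma)}\Bigr)\Bigr)-P(\theta).
\]
With $\nabla$ denoting the gradient on $S^{N-1}$, we set
\[
F(f):=\bigl(\Delta_\phi P(f),\,Q(f)\bigr),\qquad
Q(f):=p(\phi)\Bigl(\frac{\partial_tf(\cdot,1)}{\phi}-1\Bigr)\sqrt{1+\frac{|\nabla\phi|^2}{\cos^2\phi}}\,.
\]
Note that $F(\lambda)=(0,-p(\lambda))$ for every constant $\lambda\in(0,\frac\pi2)$.

\begin{Lemma}\label{lem:reduction}
If $f\in\cU$ satisfies $F(f)=F(\lambda)$ for a constant $\lambda\in(0,\frac\pi2)$, then $u_f$ solves \eqref{eq:serrin} on $D_\phi$.
\end{Lemma}

\begin{proof}
From $\Delta_\phi P(f)=0$ and $\Delta_{S^N}P=1$ we get $-\Delta_{S^N}u_f=1$. On the boundary $\theta=\pm\phi(\sigma)$ we have $u_f=P(\phi)-P(\pm\phi)=0$, so the gradient of $u_f$ is normal there. On the component $\theta=\phi(\sigma)$, the vector $\eta$ is the normalized gradient of $\theta-\phi(\sigma)$. Hence
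\[
p(\phi)\Bigl(\frac{\partial_tf(\cdot,1)}{\phi}-1\Bigr)=\partial_\theta u_f=\langle\eta,\partial_\theta\rangle\,\partial_\eta u_f=\Bigl(1+\frac{|\nabla\phi|^2}{\cos^2\phi}\Bigr)^{-1/2}\partial_\eta u_f ,
\]
that is, $\partial_\eta u_f=Q(f)=-p(\lambda)$. Since $u_f$ is even in $\theta$, the same holds on the other component.
\end{proof}

\begin{Proposition}\label{prop:lin}
The map $F:\cU\to\cY$ is smooth. Its derivative $\LL_\lambda:=DF(\lambda)$ at a constant $\lambda\in(0,\frac\pi2)$ is
\begin{equation}\label{eq:L}
\LL_\lambda v=\Bigl(p(\lambda)\,\Delta_\lambda v,\ \ \frac{p(\lambda)}{\lambda}\,\partial_tv(\cdot,1)-p'(\lambda)\,v(\cdot,1)\Bigr).
\end{equation}
\end{Proposition}

\begin{proof}
In local coordinates on $S^{N-1}$, the operator $\Delta_\phi$ is obtained from \eqref{eq:laplace} by replacing $\theta$, $\partial_\theta$ and $\partial_i$ with $t\phi$, $\phi^{-1}\partial_t$ and $\partial_i-t\phi^{-1}(\partial_i\phi)\partial_t$. Its coefficients are thus smooth functions of $\sigma$, $t$, $\phi$ and the first two derivatives of $\phi$. Multiplication, and composition with a fixed smooth function, are smooth operations on H\"older spaces. Hence $F$ is a smooth map into $C^{0,\alpha}(\ov\Omega)\times C^{1,\alpha}(S^{N-1})$. Its values lie in $\cY$, because the isometries $(\sigma,\theta)\mapsto(A\sigma,\pm\theta)$ with $Ae_1=e_1$ commute with $\Psi_\phi$.

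The first component of $F(f)$ equals $\Delta_\phi[P(f)-P(\lambda)]$. The bracket vanishes at $f=\lambda$, so the variation of $\Delta_\phi$ does not contribute, and the derivative is $p(\lambda)\Delta_\lambda v$. In $Q(f)$, the square root equals $1$ up to quadratic terms, and differentiating the other two factors gives the second component of \eqref{eq:L}.
\end{proof}

\section{Spectral properties of the linearization}\label{sec:spec}

Let $\gamma_k:=k(k+N-2)$, so that $-\Delta_{S^{N-1}}Y_k=\gamma_kY_k$. Let $b_k$ be the solution on $(-\frac\pi2,\frac\pi2)$ of the linear initial value problem
\begin{equation}\label{eq:ode}
(m\,b')'=\gamma_k\,\frac{m\,b}{\cos^2\theta},\qquad b(0)=1,\quad b'(0)=0 .
\end{equation}
It is smooth and even. Picard iteration gives
\[
b_k=1+\sum_{n\ge1}\gamma_k^n\,K^n1,\qquad\text{where}\quad Kh(\theta):=\int_0^\theta\frac1{m(\tau)}\int_0^\tau\frac{m(\rho)h(\rho)}{\cos^2\rho}\,d\rho\,d\tau .
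\]
Since $K$ preserves nonnegativity, it follows that
\begin{equation}\label{eq:order}
1\le b_k\le b_{k+1}\qquad\text{on }[0,\tfrac\pi2).
\end{equation}
By \eqref{eq:laplace-lambda} and \eqref{eq:L},
\begin{equation}\label{eq:modes}
\LL_\lambda\bigl[b_k(\lambda t)Y_k\bigr]=\Bigl(0,\ \frac{W_k(\lambda)}{m(\lambda)}\,Y_k\Bigr),\qquad\text{where}\quad W_k:=m\,(p\,b_k'-p'\,b_k).
\end{equation}

\begin{Proposition}\label{prop:W}
For $k\ge0$ and $\lambda\in(0,\frac\pi2)$ we have
\begin{equation}\label{eq:W}
W_k(\lambda)=-1+(\gamma_k-\gamma_1)\int_0^\lambda\frac{m\,p\,b_k}{\cos^2\theta}\,d\theta .
\end{equation}
For each $j\ge2$, the function $W_j$ has exactly one zero $\lambda_j$ in $(0,\frac\pi2)$. Moreover:
\begin{itemize}
\item[(i)] $W_j'(\lambda_j)>0$, and $W_k(\lambda_j)\ne0$ for all $k\ne j$;
\item[(ii)] $\lambda_{j+1}<\lambda_j$, and $\lambda_j\to0$ as $j\to\infty$.
\end{itemize}
\end{Proposition}

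\begin{proof}
We have $(mp)'=m$, $m'=-(N-1)m\tan\theta$ and $\gamma_1=N-1$. Hence $mp'=m+\gamma_1\,mp\tan\theta$, and one more differentiation gives
\[
(m\,p')'=\gamma_1\,\frac{m\,p}{\cos^2\theta}.
\]
Together with \eqref{eq:ode}, this yields
\[
W_k'=p\,(mb_k')'-b_k\,(mp')'=(\gamma_k-\gamma_1)\,\frac{m\,p\,b_k}{\cos^2\theta}.
\]
Since $W_k(0)=-p'(0)=-1$, we obtain \eqref{eq:W}.

On $(0,\frac\pi2)$, the function $mp=\int_0^\theta m$ is positive and increasing, and $b_k\ge1$. So the integrand in \eqref{eq:W} is positive, and the integral diverges as $\lambda\to\frac\pi2$. For $j\ge2$, the function $W_j$ therefore increases from $-1$ to $+\infty$ with positive derivative. This gives the unique zero $\lambda_j$ and the inequality $W_j'(\lambda_j)>0$.

For fixed $\lambda\in(0,\frac\pi2)$, \eqref{eq:order} and \eqref{eq:W} show that
\[
W_0(\lambda)<W_1(\lambda)=-1<W_2(\lambda)<W_3(\lambda)<\cdots\qquad\text{and}\qquad W_k(\lambda)\to\infty .
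\]
Taking $\lambda=\lambda_j$, we get $W_k(\lambda_j)\neq0$ for $k\ne j$, and also $W_{j+1}(\lambda_j)>0$, which means $\lambda_{j+1}<\lambda_j$. Finally, for any fixed $\lambda$ and all large $j$ we have $W_j(\lambda)>0$, that is, $\lambda_j<\lambda$.
\end{proof}

\section{Mapping properties in H\"older spaces}\label{sec:map}

From now on we fix $j\ge2$, and we put
\[
\cZ:=\Bigl\{z\in\cX\,:\,\int_{S^{N-1}}z(\sigma,1)\,Y_j(\sigma)\,d\sigma=0\Bigr\}.
\]

\begin{Proposition}\label{prop:iso}
The operator
\[
T:\R\times\cZ\to\cY,\qquad T(c,z):=(0,cY_j)+\LL_{\lambda_j}z,
\]
is an isomorphism.
\end{Proposition}

\begin{proof}
Write $\lambda=\lambda_j$. We first show that $T$ is Fredholm of index zero. The map $(\sigma,t)\mapsto(2+t)\sigma$ identifies $\Omega$ with an annulus in $\R^N$, whose outer normal derivative is $\pm\partial_t$ at $t=\pm1$. By Theorem~\ref{thm:schauder}, for $(\xi,\zeta)\in\cY$ the problem
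\[
\Delta_\lambda v=\xi\quad\text{in }\Omega,\qquad \pm\partial_tv+v=\zeta\quad\text{at }t=\pm1
\]
has a unique solution $v\in C^{2,\alpha}(\ov\Omega)$, and $v$ is symmetric by uniqueness. Hence
\[
v\mapsto\Bigl(p(\lambda)\Delta_\lambda v,\ \frac{p(\lambda)}\lambda(\partial_tv+v)(\cdot,1)\Bigr)
\]
is an isomorphism $\cX\to\cY$. It differs from $\LL_\lambda$ by a multiple of $v\mapsto(0,v(\cdot,1))$, which is compact because $C^{2,\alpha}(S^{N-1})$ embeds compactly in $C^{1,\alpha}(S^{N-1})$. So $\LL_\lambda$ is Fredholm of index zero. Restricting it to the hyperplane $\cZ$ lowers the index by one, and adding the variable $c$ raises it by one.

It remains to show that $T$ is injective. Suppose that $T(c,z)=0$, and let
\[
z_k(t):=\int_{S^{N-1}}z(\sigma,t)\,Y_k(\sigma)\,d\sigma,\qquad k\ge0 .
\]
Integrating $\Delta_\lambda z=0$ against $Y_k$, we see that $\theta\mapsto z_k(\theta/\lambda)$ is an even solution of the differential equation in \eqref{eq:ode}. Hence $z_k(t)=z_k(0)\,b_k(\lambda t)$. Integrating the second component of $T(c,z)=0$ against $Y_k$ now gives
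\[
c\,\delta_{jk}+z_k(0)\,\frac{W_k(\lambda)}{m(\lambda)}=0 .
\]
For $k=j$ this says $c=0$. For $k\ne j$ it says $z_k(0)=0$, by Proposition~\ref{prop:W}(i). Finally, $z\in\cZ$ means that $z_j(0)\,b_j(\lambda)=z_j(1)=0$, so $z_j(0)=0$ too. Thus all $z_k$ vanish, and $z=0$ by Theorem~\ref{thm:harmonics}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let the numbers $\lambda_j$ be those of Proposition~\ref{prop:W}; they decrease strictly to $0$. The function
\[
v_\lambda(\sigma,t):=\frac{b_j(\lambda t)}{b_j(\lambda)}\,Y_j(\sigma)
\]
belongs to $\cX$, depends smoothly on $\lambda\in(0,\frac\pi2)$, and satisfies $v_\lambda(\cdot,1)=Y_j$. For $(s,\lambda,z)$ near $(0,\lambda_j,0)$ in $\R\times\R\times\cZ$, define
\[
G(s,\lambda,z):=\int_0^1DF\bigl(\lambda+\tau s(v_\lambda+z)\bigr)[v_\lambda+z]\,d\tau\ \in\cY .
\]
By Proposition~\ref{prop:lin}, the map $G$ is smooth, and
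\begin{equation}\label{eq:sG}
s\,G(s,\lambda,z)=F\bigl(\lambda+s(v_\lambda+z)\bigr)-F(\lambda).
\end{equation}
At $s=0$, formula \eqref{eq:modes} gives
\[
G(0,\lambda,z)=\bigl(0,\mu(\lambda)Y_j\bigr)+\LL_\lambda z,\qquad\text{where}\quad\mu:=\frac{W_j}{m\,b_j}.
\]
By Proposition~\ref{prop:W}, $\mu(\lambda_j)=0$ and $\mu'(\lambda_j)>0$. Hence $G(0,\lambda_j,0)=0$, and the derivative of $G$ with respect to $(\lambda,z)$ at this point is
\[
(\ell,z)\mapsto T\bigl(\mu'(\lambda_j)\,\ell,\,z\bigr).
\]
This is an isomorphism by Proposition~\ref{prop:iso}. The implicit function theorem therefore provides $\eps_j>0$ and a smooth curve $s\mapsto(\lambda_j(s),z_s)\in(0,\frac\pi2)\times\cZ$, $|s|<\eps_j$, passing through $(\lambda_j,0)$ at $s=0$, such that $G(s,\lambda_j(s),z_s)=0$ and
\[
f_s:=\lambda_j(s)+s\bigl(v_{\lambda_j(s)}+z_s\bigr)\in\cU .
\]
Set $w^j_s:=z_s(\cdot,1)$. This function depends smoothly on $s$ and vanishes for $s=0$. Since $z_s\in\cZ$, it is axially symmetric and orthogonal to $Y_j$, which is (i). Moreover,
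\[
f_s(\cdot,1)=\lambda_j(s)+s(Y_j+w^j_s)=\phi^j_s ,
\]
and $F(f_s)=F(\lambda_j(s))$ by \eqref{eq:sG}. So (ii) follows from Lemma~\ref{lem:reduction}, with $u=u_{f_s}$. \qed

\begin{Remark}\label{rem:nonround}
As $s\to0$, the functions
\[
1,\qquad\sigma_i\cos\phi^j_s\quad(1\le i\le N),\qquad \frac{\sin\phi^j_s-\sin\lambda_j(s)}{s}
\]
converge uniformly to $1$, $\sigma_i\cos\lambda_j$ and $Y_j\cos\lambda_j$. These limits are linearly independent because $j\ge2$, so the functions themselves are linearly independent for small $s\ne0$. For such $s$, neither boundary component of $D_{\phi^j_s}$ lies in an affine hyperplane of $\R^{N+1}$. In particular, neither is a geodesic sphere.
\end{Remark}

\section{Appendix}\label{sec:app}

Apart from basic ODE theory, calculus in Banach spaces and the elementary properties of the Fredholm index, we have used the following two classical results. The first is a special case of \cite[Theorem 6.31]{GT}.

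\begin{Theorem}\label{thm:schauder}
Let $B\subset\R^N$ be a smooth bounded domain with outer unit normal $\nu$. Let $L=\sum a^{ik}\partial_i\partial_k+\sum a^i\partial_i$ be uniformly elliptic, with $(a^{ik})$ positive definite and all coefficients in $C^{0,\alpha}(\ov B)$. For every $\xi\in C^{0,\alpha}(\ov B)$ and $\zeta\in C^{1,\alpha}(\partial B)$ there is exactly one $v\in C^{2,\alpha}(\ov B)$ with $Lv=\xi$ in $B$ and $\partial_\nu v+v=\zeta$ on $\partial B$.
\end{Theorem}

The second is the completeness of the zonal harmonics, see \cite[Chapter IV, \S2]{SW}.

\begin{Theorem}\label{thm:harmonics}
The functions $Y_k$, $k\ge0$, form an orthonormal basis of the space of axially symmetric functions in $L^2(S^{N-1})$.
\end{Theorem}

\end{document}
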